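\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\relint}{rel\,int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\uu}{\overline{u}}
\newcommand{\lu}{\underline{u}}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A barrier for ancient grain boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourni, Langford and Tinaglia showed that Grim hyperplanes can be assembled into convex ancient mean curvature flows in a slab, one for each regular polytope, circumscribed simplex and truncated regular cone. The last of these are eternal but do not translate, contrary to a conjecture of White.

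We give a short proof of their existence theorem which treats all cases at once. It rests on one explicit inner barrier, and uses neither the differential Harnack inequality nor the rotationally symmetric ancient pancake. The barrier requires no symmetry, so the proof produces a solution out of every convex body which circumscribes the unit sphere.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A grain boundary in a heated metal moves, to first approximation, with velocity equal to its mean curvature \cite{Mullins}. Magnifying a singularity of this motion produces an \textsc{ancient solution}, one whose past is infinite. If the original hypersurface is closed and mean convex, then the ancient solution is convex \cite{HuSi99,Wh03}.

Wang \cite{Wa11} discovered that a convex ancient solution which fails to fill space is trapped in a slab. The basic example is the Grim hyperplane, the product of the Grim Reaper curve with a linear space. Others are the rotationally symmetric ancient pancake \cite{BLT1,Wa11} and the flying wing translators \cite{BLT2,HIMW}. Huisken and Sinestrari \cite{HuSi15} expected many more, formed from translators which come together from infinity.

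This expectation was confirmed by Bourni, Langford and Tinaglia \cite{BLT}. They describe a solution $\{\partial\Omega_t\}$ in a slab of width $\pi$ by its \textsc{squash-down}, the limit of $\Omega_t/(-t)$ as $t\to-\infty$, which is a convex set in the mid-hyperplane. Their main result, contained in \cite[Theorems 4.1--4.4 and 7.1]{BLT}, is that the following polytopes, circumscribed about the unit sphere, occur as squash-downs:
\begin{itemize}
\item[--] bounded regular polytopes and simplices, for compact solutions;
\item[--] unbounded regular polytopes and simplices, for translators;
\item[--] truncated regular cones, for eternal solutions.
\end{itemize}
The third family does not translate, which disproves \cite[Conjecture 1]{Wh03}.

Their method is to flow an intersection of Grim regions from a very early time and pass to a limit. The difficulty is that facets may disappear in the limit. They compare with the ancient pancake, which locates the facets only up to an error that grows with the age of the flow, and they compensate by using the special structure of the polytope. The argument also needs speed and width estimates and the differential Harnack inequality with its rigidity case. For the eternal examples it needs, in addition, their structure theory for general solutions in slabs.

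We start from the same initial data, but replace all of this by one formula. If $z_1,\dots,z_N$ are the facet normals and $(x,y)\in(-\frac\pi2,\frac\pi2)\times\R^n$, put
\[
\uu\doteqdot\phi(y)-\log\cos x+\tfrac14\big(1-\vert D\phi(y)\vert^2\big)\cos x\,,\qquad \phi(y)\doteqdot5\log\sum_ie^{\inner{y}{z_i}/5}\,.
\]
A direct computation shows that the sets $\{\uu<-t\}$ are inner barriers for the flow. They lag behind the Grim hyperplanes by a time of at most $5\log N+\frac14$, so no facet can be lost. Since the limit is monotone and involves no choices, it has every symmetry of the configuration. For a cone, one of these symmetries is a translation in spacetime.

The same proof shows that \emph{every} circumscribed convex body is a squash-down (Theorem \ref{thm:main}), as was anticipated in \cite[Remark 4.5]{BLT}. The converse statement is \cite[Theorem 5.1]{BLT}. We neither use nor reprove it, nor the other results of that paper on arbitrary solutions in slabs.

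Barriers of this kind have a history in the theory of travelling fronts. The function $\phi$, the identity $5\Delta\phi=1-\vert D\phi\vert^2$ and the use of a dense sequence of normals appear, up to normalization, in the work of Monneau, Roquejoffre and Roussier-Michon \cite{MRR} on forced mean curvature flow. Taniguchi \cite{Ta07} built pyramidal Allen--Cahn fronts by rounding a pyramid on a large scale and adding a correction proportional to the defect in its slope; the last term of $\uu$ follows that idea. Defining a flow as a union of smaller flows is in the spirit of Perron's method and of \cite{Il93}. What is new here is the function $\uu$ and the inequality that it satisfies.

\subsection{Outline of the paper}
In \S\ref{sec:prelims}, we list the classical facts that we use and record a standard convergence lemma. The barrier inequality is proved in \S\ref{sec:barriers}, and in \S\ref{sec:old} we trap an ancient solution between the barriers. Its properties are read off in \S\ref{sec:existence} (Theorem \ref{thm:main} and Corollary \ref{cor:regular}) and \S\ref{sec:eternal} (Corollary \ref{cor:eternal}). This completes the proof of the existence theorem.

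In \S\ref{sec:asymptotics}, which is not needed for that proof, we use the same barriers to identify the squash-downs of the translators into which the solutions decompose.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\ge2$. We write points of $\R^{n+1}=\R\times\R^n$ as $p=(x,y)$, identify $\R^n$ with $\{0\}\times\R^n$, and set $S\doteqdot(-\frac\pi2,\frac\pi2)\times\R^n$.

\subsection{Convex solutions}
A \textsc{convex solution} is a smooth family of boundaries $\M_t=\partial\Omega_t$ of open convex sets which moves with velocity $-H\nu$, where $\nu$ is the outward unit normal. The sets $\Omega_t$ are nonincreasing in $t$. The solution \textsc{sweeps out} $S$ if $\bigcup_t\Omega_t=S$. Its squash-down is understood as a limit in the local Hausdorff sense.

A \textsc{smooth body} is a bounded, open, convex set whose boundary is smooth and has positive principal curvatures. Every nonempty open convex set is exhausted by smooth bodies $K^j$ with $\overline{K^j}\subset K^{j+1}$.

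Besides the maximum principle, we use four classical facts (see also \cite{ACGL}).
\begin{enumerate}[(a)]
\item \emph{Huisken's theorem} \cite{Hu84}. A smooth body $K$ evolves uniquely through smooth bodies $K_s$, $s\geq 0$, and contracts to a point in finite time. Thus $K_s=\{\tau_K>s\}$ for a continuous function $\tau_K$ on $\overline K$, the \textsc{arrival time}. We use this formula to define $K_s=\emptyset$ after extinction.
\item \emph{Avoidance}. If $\{\partial\Omega_t\}$ is a convex solution and $\overline K\subset\Omega_t$, then $\overline{K_s}\subset\Omega_{t+s}$ while both flows exist.
\item \emph{Interior estimates} \cite{EH91}. If the graph of $f$ moves by mean curvature over a cylinder $B_r^n\times(a,b)$, then a bound for $\vert Df\vert$ gives bounds for all derivatives of $f$ away from the parabolic boundary.
\item \emph{Splitting} \cite{Ha86,HuSi99}. A convex solution on an open time interval is locally uniformly convex if none of the sets $\Omega_t$ contains a line.
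\end{enumerate}

\subsection{Monotone limits}

\begin{lemma}\label{lem:limits}
Let $\{\partial\Omega^j_t\}_{t\in(a,b)}$, $j\in\mathbb N$, be convex solutions with $B_r(o)\subset\Omega_t^j\subset S$, which either increase or decrease with $j$. Let $\Omega_t$ be $\bigcup_j\Omega_t^j$ in the first case and $\intr\bigcap_j\Omega_t^j$ in the second. Then $\{\partial\Omega_t\}_{t\in(a,b)}$ is a convex solution. If $p\in\partial\Omega_t$, $\vert p-o\vert\le L$ and $t\ge a+1$, then its curvature at $(p,t)$ is at most $C(n,r,L)$.
\end{lemma}
\begin{proof}
Move $o$ to the origin. Fix $t_0\in(a,b)$ and $p\in\partial\Omega_{t_0}$, and set $\delta\doteqdot\min\{r^2/(20n),t_0-a\}$. For large $j$ we have $2p\notin\Omega^j_{t_0}$. It follows that $3p\notin\Omega_t^j$ for all $t>t_0-\delta$. Otherwise $\Omega^j_t$ would contain $B_{r/3}(2p)$ for some $t\in(t_0-\delta,t_0]$, and by (b) the centre of this ball would still be enclosed at time $t_0$.

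So, for $t>t_0-\delta$, the function
\[
f^j(\xi,t)\doteqdot\sup\big\{\lambda:\xi+\lambda p/\vert p\vert\in\Omega_t^j\big\}\,,\qquad \xi\perp p\,,\;\;\vert\xi\vert<r\,,
\]
is positive, concave in $\xi$, and at most $3\vert p\vert$ at $\xi=0$. Hence $f^j\le6\vert p\vert$, and $\vert Df^j\vert\le12\vert p\vert/r$ where $\vert\xi\vert<r/2$. By (c), all derivatives of $f^j$ are bounded near $(0,t_0)$, uniformly in $j$. The monotone sequence $f^j$ therefore converges smoothly there, to the corresponding function for $\Omega_t$. Both claims follow.
\end{proof}

\subsection{Circumscribed convex bodies}
A set $P\subset\R^n$ is \textsc{circumscribed} if
\[
P=\bigcap_{z\in Z}\{y\in\R^n:\inner{y}{z}\le1\}
\]
for some nonempty $Z\subset S^{n-1}$. We always take $Z$ closed, so that $Z=\partial P\cap S^{n-1}$. If $Z$ is finite, then $P$ is a \textsc{polytope} (possibly unbounded) and $Z$ is its set of facet normals. Each hyperplane $\{\inner yz=1\}$, $z\in Z$, supports $P$. So $P$ is a \textsc{cone} with vertex $v$ precisely when
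\begin{equation}\label{eq:cone}
\inner vz=1\;\;\text{for all}\;\;z\in Z\,.
\end{equation}
In that case $Z$ lies in an open hemisphere.

As in \cite{BLT}, a polytope is \textsc{regular} if its isometries act transitively on its flags, and an \textsc{unbounded simplex} is a cone over a bounded simplex.

\section{The barriers}\label{sec:barriers}

A \textsc{configuration} is a nonempty, finite or countable family of affine functions $\ell_i(y)=\inner{y}{z_i}-c_i$ on $\R^n$ such that
\[
\vert z_i\vert=1\;\;\text{and}\;\;\Lambda\doteqdot\sum_ie^{-c_i/5}<\infty\,.
\]
Given a configuration, set
\[
\phi\doteqdot5\log\sum_ie^{\ell_i/5}\;\;\text{and}\;\; q\doteqdot1-\vert D\phi\vert^2\,.
\]
The series converges locally uniformly with all its derivatives. Since $D\phi$ is an average of the $z_i$, we have $0\le q\le1$. On $S$, define
\[
\lu\doteqdot\sup_i\ell_i(y)-\log\cos x\;\;\text{and}\;\;\uu\doteqdot\phi(y)-\log\cos x+\tfrac14q(y)\cos x\,.
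\]
The function $\lu$ is convex, and $\{\lu<-t\}$ is the region enclosed by a family of moving Grim hyperplanes. With $h(y)\doteqdot\sup_i\inner y{z_i}$ and $C_0\doteqdot5\log\Lambda+\frac14$, we have
\begin{equation}\label{eq:order}
\lu\le\uu\le h(y)-\log\cos x+C_0\,.
\end{equation}

For a smooth function $u$ on $S$ and a unit vector $\nu$, write
\[
\Lop_\nu u\doteqdot\Delta u-D^2u(\nu,\nu)\,.
\]
Along a solution $\{\M_t\}$ in $S$ with unit normal $\nu$,
\begin{equation}\label{eq:evolution}
(\partial_t-\Delta_{\M_t})(u+t)=1-\Lop_\nu u\,.
\end{equation}

The next lemma is the heart of the proof. On the mid-hyperplane, rounding the corners of $\lu$ raises $\Lop_\nu$ by at most $\Delta\phi=q/5$, while the last term of $\uu$ lowers it by about $q/4$.

\begin{lemma}\label{lem:barrier}
If $\nu$ is a unit vector and $D\uu\in\R\nu$ at some point of $S$, then $\Lop_\nu\uu\le1$ at that point.
\end{lemma}
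\begin{proof}
The weights $m_i\doteqdot e^{(\ell_i-\phi)/5}$ sum to one, and $\zeta\doteqdot D\phi=\sum m_iz_i$. Put $\eta_i\doteqdot z_i-\zeta$, so that $\sum m_i\eta_i=0$ and $Dm_i=\frac15m_i\eta_i$. Then
\[
A\doteqdot D^2\phi=\tfrac15\sum m_i\,\eta_i\otimes\eta_i\ge0\,,\qquad\tr A=\tfrac q5\,,
\]
and, since $\inner{\eta_i}{\zeta}\ge-2$,
\[
D^3\phi(\zeta,\cdot,\cdot)=\tfrac1{25}\sum m_i\inner{\eta_i}{\zeta}\eta_i\otimes\eta_i\ge-\tfrac25A\,.
\]
Thus $Dq=-2A\zeta$ and $D^2q=-2A^2-2D^3\phi(\zeta,\cdot,\cdot)\le\frac45A$. With $T\doteqdot\tan x$, we obtain
\begin{gather*}
\uu_x=\big(1-\tfrac q4\cos x\big)T\,,\qquad\uu_{xx}=1+T^2-\tfrac q4\cos x\,,\\
D_y\uu=\zeta-\tfrac12\cos x\,A\zeta\,,\qquad D_y\uu_x=\tfrac12\sin x\,A\zeta\,,\qquad D_y^2\uu\le\tfrac65A\,.
\end{gather*}
Write $\nu=(\nu_0,\nu')$. Then
\begin{equation}\label{eq:three terms}
\Lop_\nu\uu=\vert\nu'\vert^2\,\uu_{xx}-2\nu_0\inner{\nu'}{D_y\uu_x}+\tr\big((I-\nu'\otimes\nu')D_y^2\uu\big)\,.
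\end{equation}
Since $0\le I-\nu'\otimes\nu'\le I$, the third term is at most $\frac65\tr A=\frac6{25}q\le\frac q4$. It suffices to show that the second term is nonpositive and that the first is at most $1-\frac q4$. Both are clear when $x=0$.

If $x\ne0$, then $\uu_x\neq0$, so $\nu=\pm D\uu/\vert D\uu\vert$. The second term is then
\[
-\frac{\uu_x\sin x}{\vert D\uu\vert^2}\inner{\big(A-\tfrac12\cos x\,A^2\big)\zeta}{\zeta}\le0\,,
\]
because $\uu_x\sin x>0$ and $0\le A\le I$. For the first term, note that $\vert D_y\uu\vert^2\le\vert\zeta\vert^2=1-q$ and $\cos x=(1+T^2)^{-1/2}\ge1-\frac12T^2$. Therefore
\[
\vert\nu'\vert^2\le\frac{1-q}{1-q+(1-\frac q4)^2T^2}\;\;\text{and}\;\;0<\uu_{xx}\le1-\tfrac q4+\big(1+\tfrac q8\big)T^2\,.
\]
The product of these two bounds is at most $1-\frac q4$, since
\[
(1-q)\big(1+\tfrac q8\big)\le1-\tfrac{3q}4\le\big(1-\tfrac q4\big)^3\,.\qedhere
\]
\end{proof}

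\begin{corollary}\label{cor:comparison}
If $K$ is a smooth body with $\overline K\subset S$, then
\[
\lu+\tau_K\le\max_{\partial K}\lu\;\;\text{and}\;\;\uu+\tau_K\ge\min_{\partial K}\uu\;\;\text{in}\;\;\overline K\,.
\]
\end{corollary}
\begin{proof}
At an extremum of the restriction of a function $u$ to $\partial K_s$, we have $Du\in\R\nu$. By \eqref{eq:evolution}, Lemma \ref{lem:barrier} and the maximum principle, $s+\min_{\partial K_s}\uu$ is nondecreasing. Each function $u_i\doteqdot\ell_i-\log\cos x$ satisfies $\Lop_\nu u_i=1$ for $\nu=\pm Du_i/\vert Du_i\vert$, so $s+\max_{\partial K_s}u_i$ is nonincreasing. This proves the inequalities away from the extinction point, where they follow by continuity.
\end{proof}

\section{Old-but-not-ancient solutions}\label{sec:old}

Fix a configuration. For $R\in\R$, call a smooth body $K$ \textsc{$R$-admissible} if $\overline K\subset\{\lu<R\}$. We flow the set $\{\lu<R\}$, starting at time $-R$, by flowing all of these bodies:
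\[
\Omega_t^R\doteqdot\bigcup\big\{K_{t+R}:K\text{ is $R$-admissible}\big\}\,,\qquad t>-R\,.
\]
If $K^j$ is an exhaustion of $\{\lu<R\}$ by smooth bodies, then, by avoidance, $\Omega_t^R$ is the increasing union of the sets $K^j_{t+R}$. In particular, it is open and convex.

\begin{lemma}\label{lem:trapped}
If $R'>R>-t$, then
\[
\{\uu<-t\}\subset\Omega_t^{R'}\subset\Omega_t^R\subset\{\lu<-t\}\,.
\]
\end{lemma}
\begin{proof}
By Corollary \ref{cor:comparison}, if $K$ is $R$-admissible, then $K_s$ is either empty or $(R-s)$-admissible. This gives the second and third inclusions.

It remains to show that $\uu(p)<-t$ implies $p\in\Omega_t^R$, for any $R>-t$. Add to the configuration the $2n$ functions $\pm y_k-L$, and let $\uu_L$ be the resulting barrier. By \eqref{eq:order}, $\uu_L\ge\lu$ and the sublevel sets of $\uu_L$ are compact. Also $\uu_L(p)\to\uu(p)$ as $L\to\infty$, so we can choose $L$ and $\delta>0$ with $\uu_L(p)<-t-\delta$. The compact set $\{\uu_L\le R-\delta\}$ contains $p$ and lies in $\{\lu<R\}$, hence in some $R$-admissible body $K$. Applying Corollary \ref{cor:comparison} to $\uu_L$ yields
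\[
\tau_K(p)\ge R-\delta-\uu_L(p)>R+t\,.\qedhere
\]
\end{proof}

Now let $R\to\infty$. That is, set
\[
\Omega_t\doteqdot\intr\bigcap_{R>-t}\Omega_t^R\;\;\text{and}\;\;\omega\doteqdot\sup\{t:\Omega_t\ne\emptyset\}\,.
\]

\begin{proposition}\label{prop:solution}
The boundaries $\M_t\doteqdot\partial\Omega_t$, $t\in(-\infty,\omega)$, form a convex ancient solution, and
\begin{equation}\label{eq:sandwich}
\{\uu<-t\}\subset\Omega_t\subset\{\lu<-t\}\;\;\text{for all}\;\;t\in\R\,.
\end{equation}
If an isometry $\Phi$ of $S$ satisfies $\lu\circ\Phi=\lu+s$ for a constant $s$, then $\Phi(\Omega_t)=\Omega_{t-s}$ for all $t$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:trapped} gives \eqref{eq:sandwich}, and in particular $\omega>-\infty$. Let $a<b<\omega$, and choose a closed ball $B\subset\Omega_b$. For each $R>-a$, we have $B\subset K^j_{b+R}$ for large $j$. So Lemma \ref{lem:limits}, applied as $j\to\infty$, shows that $\{\partial\Omega_t^R\}_{t\in(a,b)}$ is a convex solution enclosing $B$. A second application, as $R\to\infty$, shows that $\{\M_t\}_{t\in(a,b)}$ is a convex solution.

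Finally, $K$ is $R$-admissible if and only if $\Phi(K)$ is $(R+s)$-admissible. Hence $\Phi(\Omega_t^R)=\Omega_{t-s}^{R+s}$.
\end{proof}

\section{Solutions with prescribed squash-downs}\label{sec:existence}

\subsection{The general case}

\begin{theorem}\label{thm:main}
Let $P\subset\R^n$ be circumscribed and let $Z=\partial P\cap S^{n-1}$. There is a convex ancient solution to mean curvature flow which sweeps out $S$, is symmetric under $x\mapsto-x$, has squash-down $P$, and has the following further properties.
\begin{enumerate}[\upshape(1)]
\item If $P$ contains no line, then the solution is locally uniformly convex.
\item If $P$ is bounded, then the solution is compact and contracts to the origin at time zero.
\item If $Z$ lies in an open hemisphere, then the solution is eternal. In this case, it moves by translation if and only if $P$ is a cone.
\item If $P$ is a polytope, then the solution is invariant under all orthogonal maps which preserve $P$. If also $Z$ lies in an open hemisphere, then its curvature is bounded on all of spacetime.
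\end{enumerate}
\end{theorem}
\begin{proof}
If $Z$ is finite, let the $z_i$ enumerate $Z$ and take $c_i=0$. Otherwise, let $(z_i)_{i\ge1}$ be dense in $Z$ and take $c_i=i$. In both cases $P=\{h\le1\}$. Let $\{\M_t\}$ be the solution given by Proposition \ref{prop:solution}.

By \eqref{eq:order} and \eqref{eq:sandwich}, the solution sweeps out $S$ and, for $t<-C_0$,
\begin{equation}\label{eq:squash}
(-t-C_0)\intr P\subset\Omega_t\subset\big(-\tfrac\pi2,\tfrac\pi2\big)\times\bigcap_i\{y:\inner y{z_i}<c_i-t\}\,.
\end{equation}
Dividing by $-t$, we see that the squash-down is $P$. The function $\lu$ is even in $x$ and, if $P$ is a polytope, invariant under the orthogonal maps which preserve $P$. By Proposition \ref{prop:solution}, the solution has these symmetries too.

\emph{Proof of} (1) \emph{and} (2). By \eqref{eq:sandwich}, the direction $w$ of any ray in $\Omega_t$ lies in $\R^n$ and satisfies $h(w)\le0$. It is therefore the direction of a ray in $P$. So (1) follows from the splitting theorem, and each $\Omega_t$, $t<\omega$, is a smooth body if $P$ is bounded. In the latter case, continue the solution by Huisken's theorem, if necessary, until it contracts to a point. By uniqueness, the symmetries persist and fix this point. Translating it to the origin of spacetime gives (2), and preserves the slab, the symmetries and the squash-down.

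\emph{Proof of} (3). Choose $w\in\R^n$ with $h(w)\le-1$. By \eqref{eq:order} and \eqref{eq:sandwich}, $sw\in\Omega_t$ whenever $s>\max\{0,t+C_0\}$. Thus $\omega=\infty$.

If $P$ is a cone with vertex $v$, then $\lu(p+sv)=\lu(p)+s$ by \eqref{eq:cone}. Proposition \ref{prop:solution} then gives $\Omega_t=\Omega_0-tv$. Conversely, suppose that $\Omega_t=\Omega_0-tv$ for some $v\in\R^{n+1}$, and fix $(x,y)\in\Omega_0$. By \eqref{eq:sandwich}, $v$ is parallel to the slab and
\[
\ell_i(y)-t\inner v{z_i}<-t\;\;\text{for all}\;\;t\in\R\,.
\]
This forces $\inner v{z_i}=1$ for every $i$, so $P$ is a cone.

\emph{Proof of} (4). Only the curvature bound remains. If $(x,y)\in\M_t$, then $h(y)\le-t$, since now $c_i=0$. With $w$ as above, \eqref{eq:order} shows that $\uu<-t-1$ on the unit ball about $(0,y+(C_0+3)w)$. So this ball lies in $\Omega_{t+1}$, and its distance from $(x,y)$ is bounded independently of $(x,y,t)$. Now apply the estimate of Lemma \ref{lem:limits}, with a constant sequence, on $(t-1,t+1)$.
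\end{proof}

\subsection{Regular polytopes and simplices}
We now recover \cite[Theorems 4.1--4.4]{BLT}.

\begin{corollary}\label{cor:regular}
Let $P$ be a circumscribed polytope, and consider the solution of Theorem \ref{thm:main}.
\begin{enumerate}[\upshape(1)]
\item If $P$ is bounded, then the solution is compact and locally uniformly convex, contracts to the origin at time zero, and is invariant under all isometries of $P$.
\item If $P$ is an unbounded simplex, then the solution is a translator.
\item If $P$ is unbounded, regular and contains no line, then the solution is a locally uniformly convex translator which is invariant under all isometries of $P$. After a shift in time, its tip is at the origin at time zero.
\end{enumerate}
\end{corollary}
\begin{proof}
If $P$ contains no line, then the $z_i$ span $\R^n$, and the origin is the only point of $P$ at distance one from every facet hyperplane. So the isometries of $P$ are orthogonal maps, and (1) follows. An unbounded simplex is a cone, which gives (2).

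In case (3), $P$ has an unbounded edge, so by regularity all of its edges are unbounded. It therefore has a single vertex $v$, and is a cone. It remains to locate the tip, the point whose normal is $v/\vert v\vert$. By \eqref{eq:sandwich}, the origin lies on $\M_{t_0}$ for some $t_0$. The normal $\nu$ there lies in $\R^n$ and is fixed by the isometries of $P$. These permute the $z_i$ transitively, so $\inner\nu{z_i}$ does not depend on $i$, and $\nu$ is a multiple of $v$. The multiple is positive because $\inner v\nu=H>0$.
\end{proof}

\section{Nontranslating eternal solutions}\label{sec:eternal}

The next statement contains \cite[Theorem 7.1]{BLT}, where the cone is assumed to be regular.

\begin{corollary}\label{cor:eternal}
Let $C$ be a circumscribed cone, let $v$ be its vertex (the one nearest the origin, if $C$ contains a line), and set
\[
P\doteqdot C\cap\{y:\inner y{v}\le\vert v\vert\}\,.
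\]
There is a convex eternal solution which sweeps out $S$, is symmetric under $x\mapsto-x$, and has squash-down $P$. It does not move by translation unless $C$ is a halfspace.
\end{corollary}
\begin{proof}
Let $Z_C\doteqdot\partial C\cap S^{n-1}$. Then $P$ is circumscribed, with $Z=Z_C\cup\{v/\vert v\vert\}$, and $Z$ lies in the hemisphere $\{\inner vz>0\}$. By Theorem \ref{thm:main}, we need only check that $P$ is not a cone unless $C$ is a halfspace.

Suppose that $P$ is a cone with vertex $v'$. By \eqref{eq:cone}, $v'-v$ is orthogonal to $Z_C$. Since $v$ lies in the span of $Z_C$, we get $1=\inner{v'}{v/\vert v\vert}=\vert v\vert$. Hence $Z_C=\{v\}$.
\end{proof}

For a concrete example, let $Z$ consist of the standard basis vectors $e_1,\dots,e_n$ of $\R^n$ together with $n^{-1/2}(e_1+\dots+e_n)$. The resulting solution is eternal, locally uniformly convex and of bounded curvature, and is not a translator.

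\section{Backwards asymptotics}\label{sec:asymptotics}

Let $P$ be a circumscribed polytope, and let $\{\M_t\}$ be the solution of Proposition \ref{prop:solution} with $c_i=0$. Then \eqref{eq:order} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:bounded lag}
\{\lu<-t-C_0\}\subset\Omega_t\subset\{\lu<-t\}\,.
\end{equation}
This estimate survives translation in spacetime, and so extends the decomposition of \cite[Proposition 4.6]{BLT} to all circumscribed polytopes.

For a proper face $V$ of $P$, let $I_V$ index the facets which contain $V$, and let $N_V$ be the convex cone generated by $\{z_i:i\in I_V\}$. The \textsc{support cone} of $P$ at $V$ is $\bigcap_{i\in I_V}\{\inner y{z_i}\le1\}$.

To see that limits translate, we use one further fact, only in this section: \emph{$\sqrt{\tau_K}$ is concave for every smooth body $K$.} This is a form of Hamilton's Harnack inequality \cite{Ha95}. See \cite[\S2]{BL}, where it is traced to Trudinger and to Evans and Spruck.

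\begin{proposition}\label{prop:asymptotics}
Let $t_j\to-\infty$ and $(x_j,y_j)\in\M_{t_j}$. Suppose that the normals at these points converge to $(\nu_0,\nu')$ with $\nu'\in\relint N_V$, and that the flows $\M_{t+t_j}-(0,y_j)$ converge locally smoothly to a convex eternal solution $\{\partial\Omega'_t\}$. Then the limit is a translator which sweeps out $S$, and its squash-down is the support cone of $P$ at $V$.
\end{proposition}
\begin{proof}
The numbers $-t_j-\inner{y_j}{z_i}$ are nonnegative. Pass to a subsequence along which they converge to limits $c'_i\in[0,\infty]$, and set $I\doteqdot\{i:c'_i<\infty\}$. If $I$ were empty, then \eqref{eq:bounded lag} would give $\Omega'_0=S$, and hence $\nu'=0\notin\relint N_V$. So $I\neq\emptyset$, and \eqref{eq:bounded lag} gives
\begin{equation}\label{eq:limit lag}
\{\lu'<-t-C_0\}\subset\Omega'_t\subset\{\lu'\le-t\}\,,
\end{equation}
where $\lu'\doteqdot\max_{i\in I}(\inner y{z_i}-c_i')-\log\cos x$. Thus the limit sweeps out $S$ and has squash-down $\bigcap_{i\in I}\{\inner y{z_i}\le1\}$.

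We claim that $I=I_V$. The points $(-t_j,y_j)$ stay within a bounded distance of the linear space $\{(s,y):\inner y{z_i}=s\text{ for all }i\in I\}$. For large $j$, their projections $(s,y)$ onto it satisfy $s>0$ and $\inner y{z_i}<s$ for $i\notin I$. So $v\doteqdot y/s$ is a point of $P$ which lies on exactly the facets indexed by $I$. Hence $I=I_W$ for some face $W$.

By \eqref{eq:limit lag}, the directions of rays in $\Omega'_t$ are the vectors $w\in\R^n$ with $\inner wz\le0$ for all $z\in N_W$. For such $w$, the function $\inner\nu w$ is nonpositive on the limit and solves $(\partial_t-\Delta)f=\vert\mathrm{II}\vert^2f$. If $\inner{\nu'}w=0$, then the strong maximum principle makes it vanish on the connected hypersurface $\partial\Omega_0'$. In that case $-w$ is also the direction of a ray, so $w\perp N_W$. Thus $\inner{\nu'}w\le0$ for all such $w$, with equality only if $w\perp N_W$. This says that $\nu'\in\relint N_W$. The normal cones of distinct faces have disjoint relative interiors, so $W=V$.

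Finally, we show that the limit translates. Let $p_0\in\Omega_{s_0}$, $p_1\in\Omega_{s_1}$ and $t<\frac12(s_0+s_1)$. For each large $R$, some $R$-admissible $K$ satisfies $\tau_K(p_k)>R+s_k$ for $k=0,1$. Therefore
\[
\tau_K\big(\tfrac12(p_0+p_1)\big)>\tfrac14\big(\sqrt{R+s_0}+\sqrt{R+s_1}\,\big)^2>R+t
\]
for large $R$, and so $\frac12(p_0+p_1)\in\overline{\Omega_t}$. It follows that the closure of $\{(p,t):p\in\Omega_t\}$ is convex, and the same is then true for the limit. By \eqref{eq:limit lag}, the latter set contains a line with direction $(-v,1)$, so it is invariant under translation in that direction. That is, $\Omega'_t=\Omega'_0-tv$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGL} B.~Andrews, B.~Chow, C.~Guenther and M.~Langford, \emph{Extrinsic geometric flows}, Grad. Stud. Math. 206, Amer. Math. Soc., 2020.

\bibitem{BL} T.~Bourni and M.~Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

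\bibitem{BLT2} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{On the existence of translating solutions of mean curvature flow in slab regions}, Anal. PDE 13 (2020), 1051--1072.

\bibitem{BLT1} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{Collapsing ancient solutions of mean curvature flow}, J. Differential Geom. 119 (2021), 187--219.

\bibitem{BLT} T.~Bourni, M.~Langford and G.~Tinaglia, \emph{The atomic structure of ancient grain boundaries}, arXiv:2006.16338. Published as \emph{Ancient mean curvature flows out of polytopes}, Geom. Topol. 26 (2022), 1849--1905. Statement numbers refer to the 2020 preprint.

\bibitem{EH91} K.~Ecker and G.~Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem{Ha86} R.~S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Ha95} R.~S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. 41 (1995), 215--226.

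\bibitem{HIMW} D.~Hoffman, T.~Ilmanen, F.~Mart\'in and B.~White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 117.

\bibitem{Hu84} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

\bibitem{HuSi99} G.~Huisken and C.~Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.

\bibitem{HuSi15} G.~Huisken and C.~Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. 101 (2015), 267--287.

\bibitem{Il93} T.~Ilmanen, \emph{The level-set flow on a manifold}, Proc. Sympos. Pure Math. 54, Part 1, Amer. Math. Soc., 1993, 193--204.

\bibitem{MRR} R.~Monneau, J.-M. Roquejoffre and V.~Roussier-Michon, \emph{Travelling graphs for the forced mean curvature motion in an arbitrary space dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 217--248.

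\bibitem{Mullins} W.~W. Mullins, \emph{Two-dimensional motion of idealized grain boundaries}, J. Appl. Phys. 27 (1956), 900--904.

\bibitem{Ta07} M.~Taniguchi, \emph{Traveling fronts of pyramidal shapes in the Allen--Cahn equations}, SIAM J. Math. Anal. 39 (2007), 319--344.

\bibitem{Wa11} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. (2) 173 (2011), 1185--1239.

\bibitem{Wh03} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\end{thebibliography}

\end{document}
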